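\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Detecting communities is Nash-hard\\and counting them solves free games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Community detection, approximate Nash equilibrium and free games all have
quasi-polynomial algorithms based on sampling. Matching lower bounds were
proved one problem at a time, from versions of the Exponential Time Hypothesis.
We relate the problems to each other, by reductions that need no hypothesis.
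\begin{itemize}
\item Fix any $\eta>0$. Approximate feasibility of bounded, constant-degree
polynomial inequalities over the simplex reduces in polynomial time to telling
a graph with a $(1,\eta)$-community from a graph with no
$(\beta+\eta,\beta)$-community for any $\beta$. Solving the search version in
polynomial time would give a PTAS for Nash equilibrium with any fixed number of
players.
\item A polynomial-time algorithm for counting communities would count set
covers of logarithmic size. It would also approximate free games in time
$N^{O(\sqrt{\log\log N})}$, in place of $N^{O(\log N)}$.
\item The best equilibrium problem for two players, with the fixed error
$1/20$, is complete for approximate quadratic programming over the simplex. So
this one error value decides whether the problem has a PTAS.
\end{itemize}
\end{abstract}

\section{Introduction}

Many approximation problems are solved in time $n^{O(\log n)}$ by one argument.
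A solution is a probability distribution, $O(\log n)$ samples from it are
almost as good as the distribution, and there are few enough samples to try
them all. Lipton, Markakis and Mehta \cite{LMM03} found approximate Nash
equilibria in this way. Aaronson, Impagliazzo and Moshkovitz \cite{AIM14}
approximated the value of free games. Arora, Ge, Sachdeva and Schoenebeck
\cite{AGSS12} listed all communities in the following sense \cite{MSST07}.

\begin{defn}[$(\alpha,\beta)$-Community]
Let $S$ be a nonempty set of vertices in an undirected graph. The \emph{ties}
of a vertex $z$ to $S$ are $|N(z)\cap S|/|S|$. The set $S$ is an
$(\alpha,\beta)$-community if its members have ties at least $\alpha$ and all
other vertices have ties at most $\beta$.\footnote{Loops are allowed, and a loop
puts $z$ in $N(z)$. Some such convention is needed for $\alpha=1$ to be
possible.}
\end{defn}

Rubinstein \cite{Rub16b} showed that detecting communities needs
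quasi-polynomial time under the Exponential Time Hypothesis (ETH), and that
counting them does under \#ETH. Similar bounds were proved for the other
problems. These bounds do not tell us whether a polynomial-time algorithm for
one of the problems would be of any use for another. That question matters more
since the refutations of ETH and \#ETH announced in October 2026 (see
\cite{MIT26}). Reductions among the problems themselves stay valid whatever
happens to such hypotheses.

We show that community detection is at least as hard as the following general
problem, which the sampling argument is designed to solve.

\begin{defn}[$(d,\eps)$-{\sc Simplex Feasibility}]
The input consists of tables $A_1,\dots,A_R\colon[n]^d\to[0,1]$ and thresholds
$\theta_1,\dots,\theta_R$. For a distribution $x$ on $[n]$, let $P_r(x)$ be the
expectation of $A_r$ on $d$ independent samples from $x$. Call $x$ an
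\emph{$\eps$-solution} if $P_r(x)\le\theta_r+\eps$ for every $r$. The task is to
distinguish instances with a $0$-solution from instances with no
$\eps$-solution.
\end{defn}

\begin{thm}\label{thm:detect}
Fix $d\ge1$ and $\eps,\eta\in(0,1/2]$. A deterministic polynomial-time
reduction maps instances of $(d,\eps)$-{\sc Simplex Feasibility} to graphs $G$
such that:
\begin{description}
\item[Completeness] if there is a $0$-solution, then $G$ has a
$(1,\eta)$-community;
\item[Soundness] for every $\beta\ge0$, any $(\beta+\eta,\beta)$-community of
$G$ yields an $\eps$-solution in polynomial time.
\end{description}
\end{thm}

All games below are in normal form, with payoffs in $[0,1]$. In an
$\eps$-equilibrium no player gains more than $\eps$ by deviating. The
\emph{welfare} is the average of the players' expected payoffs. The problem
$\eps$-{\sc Best Nash} asks to distinguish games with an exact equilibrium of
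welfare at least $w$ from games whose $\eps$-equilibria all have welfare less
than $w-\eps$.

\begin{cor}\label{cor:nash}
Fix one $\eta\in(0,1/2]$, however small. Suppose that a polynomial-time
algorithm finds a $(\beta+\eta,\beta)$-community, for some $\beta$, in every
graph that has a $(1,\eta)$-community. Then for all fixed $\ell$ and $\eps$, an
$\eps$-equilibrium of an $\ell$-player game can be found in polynomial time.
An algorithm for the corresponding promise problem gives one for $\ell$-player
$\eps$-{\sc Best Nash}.
\end{cor}

Counting reaches further. Our source problem here is {\sc Log Cover}: choose
one set from each of logarithmically many families so as to cover a universe.
A \emph{free game} consists of question sets $Q_1,Q_2$, answer sets $A,B$ and a
predicate $V\colon Q_1\times Q_2\times A\times B\to\{0,1\}$. Its size is
$N=|Q_1||Q_2||A||B|$. Its value is the maximum of $\E\,V(x,y,f(x),g(y))$ over
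functions $f,g$, for independent uniform questions $x,y$.

\begin{thm}\label{thm:count}
Fix rationals $\alpha,\beta$ with $0<\beta<2\alpha-1\le1$.
\begin{enumerate}
\item There is a polynomial-time parsimonious reduction from {\sc Log Cover} to
$(\alpha,\beta)$-communities.
\item If $(\alpha,\beta)$-communities can be counted in polynomial time, then
for every fixed $\eps>0$ the value of a free game can be approximated within
$\pm\eps$ in randomized time $N^{O(\sqrt{\log\log N})}$.
\end{enumerate}
\end{thm}

{\sc Log Cover} contains {\sc Dominating Set} with a solution of logarithmic
size. So part 1 shows that deciding whether an $(\alpha,\beta)$-community
exists is hard for the class LOGSNP of \cite{PY96}, and is not in P unless
$\mathrm{FPT}=\mathrm{W}[2]$.

For two-player games we also prove a converse. Let $\eps$-{\sc QP} be the case
of $(2,\eps)$-{\sc Simplex Feasibility} in which all inequalities but one are
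linear. In $\gamma$-{\sc Robust Log Cover} we must distinguish {\sc Log Cover}
instances with no cover from instances where some choice covers each element
with at least a $\gamma$-fraction of the chosen sets.

\begin{thm}\label{thm:complete}
For two-player games, the following are equivalent.
\begin{enumerate}
\item[(a)] $\frac1{20}$-{\sc Best Nash} has a polynomial-time algorithm.
\item[(b)] $\eps$-{\sc Best Nash} has one for every fixed $\eps>0$.
\item[(c)] $\eps$-{\sc QP} has one for every fixed $\eps>0$.
\item[(d)] $\gamma$-{\sc Robust Log Cover} has one for every fixed $\gamma>0$.
\end{enumerate}
\end{thm}

These results fall short of a single equivalence class for all the problems.
We do not reduce community detection back to {\sc Simplex Feasibility}, and our
reduction from free games is slightly superpolynomial. Also, $\eta$ is an
arbitrary constant, on which the exponent of the reduction depends, whereas
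\cite{Rub16b} takes $\eta=o(1)$.

\subsection{Related works}

The closest work is \cite{Rub16b}, and we use its promise problem. Before it,
Balcan et al.\ \cite{BBBCT13} reduced Planted Clique to community detection with
a smaller gap. We know of no earlier polynomial-time reduction from approximate
Nash equilibrium to community detection, and of no earlier completeness theorem
for {\sc Best Nash} at constant error.

\subsubsection*{Lower bounds for games}

Hazan and Krauthgamer \cite{HK11} proved {\sc Best Nash} hard under the Planted
Clique conjecture. Birthday repetition \cite{AIM14} then gave ETH-based bounds
for it and for other constrained equilibria \cite{BKW15,DFS18}. Finding an
arbitrary approximate equilibrium is hard under ETH for PPAD \cite{Rub16a}.
Golowich \cite{Gol26} gave nearly tight conditional bounds for equilibria and
free games as $\eps\to0$. Bounds based on ETH often survive, slightly weakened,
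under the hypothesis that SAT needs time $2^{n^{1-o(1)}}$ \cite{MIT26}. By
Corollary \ref{cor:nash}, any superpolynomial lower bound for {\sc Best Nash}
carries over to communities, whatever its hypothesis. Deng, Li, Wang and Zhang
\cite{DLWZ26} study hardness amplification for equilibria with constantly many
players. Theorem \ref{thm:complete} concerns the welfare version with two.

\subsubsection*{General frameworks}

Deligkas, Fearnley, Melissourgos and Spirakis \cite{DFMS22} extended the
sampling algorithm to an approximate existential theory of the reals.
{\sc Simplex Feasibility} is a bounded, conjunctive form of their problem.
Papadimitriou and Yannakakis \cite{PY96} introduced classes with $O(\log^2n)$
nondeterministic bits and found complete exact problems for them.

\subsubsection*{Ideas taken from earlier work}

From \cite{Rub16b} we take the encoding of a witness by rows and columns, and
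the use of many identical auxiliary vertices to impose constraints. Tests
indexed by sets of positions go back to Alth\"ofer \cite{Alt94}. Hadamard
encodings of a witness with few large symbols are used by Lin \cite{Lin21}, and
our additivity arguments follow the spirit of \cite{BLR93}. Indexing tests by
short advice strings, as in Section \ref{sec:nash}, resembles the distributed
PCP of \cite{ARW17}. The game in that section follows \cite{HK11,BKW15}, and its
quadratic formulation of equilibria is from \cite{MS64}. Section \ref{sec:free}
uses the seeds of \cite{AIM14}, with isolation as in \cite{VV86}.

\subsection{Overview of proofs}

An approximate solution of {\sc Simplex Feasibility} is described by
$k=O(\log n)$ samples. We write them as the rows of a matrix $X$ over a field of
constant size. A vertex of our graph is a constant number of \emph{claims} about
rows and columns of $X$, or about their linear combinations. Each claim has
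$O(\log n)$ bits, so the graph has polynomial size. Two vertices are adjacent if
their claims agree where they cross.

\subsubsection*{Completeness}

The vertices whose claims are all true form a clique. A false claim disagrees
with almost all of this clique, so the clique is a community. For each
inequality we add a \emph{guard}. It is adjacent to the vertices whose claimed
rows make the inequality look violated, and it cannot join any community. If the
inequality holds, the guard has weak ties.

\subsubsection*{Soundness}

A guard estimates $P_r$ from the $d$-tuples of rows that occur in the community.
If those tuples were chosen adversarially, the estimate would mean nothing.
Tests of the kind used in birthday repetition cannot force them to be uniform:
a polynomial number of tests can be fooled by $O(\log n)$ tuples, out of $k^d$.

The remedy is that a community must contain \emph{every} vertex with ties above
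$\beta$. We show that more than a $\beta$-fraction of any community makes true
claims about fixed matrices. This pulls in a whole class of truthful vertices,
in which all tuples occur equally often. When $2\alpha-1>\beta$ this follows
from a short linearity argument (Section \ref{sec:count}). For an arbitrarily
small gap we decode the matrices from the neighborhood of one well-chosen member
(Section \ref{sec:detect}).

\section{Preliminaries}

Hidden constants depend on the fixed parameters. We write $\F=\F_p$ for a
prime $p$. The \emph{share} of a vertex set $T$ in $S$ is $|S\cap T|/|S|$.

\subsection*{Boxes}

A \emph{box} in $\Sigma_1\times\dots\times\Sigma_k$ is a product
$B=B_1\times\dots\times B_k$ of subsets. The \emph{distance} of a point $s$ from
$B$ is the number of $j$ with $s_j\notin B_j$. Given a list of boxes, a point is
\emph{safe} if it lies in none of them.

We use {\sc Log Cover} in this form. An element of the universe corresponds to
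the box of choices that miss it, so covers are safe points. The size of an
instance is taken to be at least $2^k$. The robust version distinguishes
instances with no safe point from instances with a point at distance at least
$\gamma k$ from every box.

\subsection*{Sampling and codes}

For $s\in[n]^k$, let $x_s$ be the distribution of $s_j$ for uniform $j$.

\begin{fact}\label{fact:sample}
Let $\eps\le1$ and $k\ge18d^2\eps^{-2}\ln(2R)$. If there is a $0$-solution, then
$x_s$ is an $(\eps/3)$-solution for some $s\in[n]^k$.
\end{fact}
\begin{proof}
Draw $s$ independently from a $0$-solution $x$. Among $d$ uniform indices, two
coincide with probability at most $d^2/2k\le\eps/6$. So
$\E P_r(x_s)\le P_r(x)+\eps/6$. Changing one sample changes $P_r(x_s)$ by at
most $d/k$. By McDiarmid's inequality, $P_r(x_s)$ exceeds its mean by $\eps/6$
with probability at most $1/2R$.
\end{proof}

Vectors $v_1,\dots,v_K\in\F^m$ form a \emph{$\tau$-code} if every nonzero
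$f\in\F^m$ is orthogonal to at most $\tau K$ of them. For $\tau>1/p$ and any
$K\ge C_{p,\tau}\,m$, random vectors work by Hoeffding's inequality. The method
of conditional expectations finds such a code in time $\mathrm{poly}(p^m,K)$.

\begin{lem}\label{lem:collision}
Let $(y,w)$ be a random pair, with $y$ in a finite set and $w\in\F^m$. Given
$y$, let $w'$ be an independent copy of $w$. Put
$\kappa(v)=\Pr[w\ne w',\ w\cdot v=w'\cdot v]$.
\begin{enumerate}
\item The average of $\kappa$ over a $\tau$-code is at most $\tau$.
\item Fix $v$ and scalars $c_y$. Let $M(y)$ be a likeliest value of $w$ given
$y$, among the values with $w\cdot v=c_y$ (if there are any). Then
$\Pr[w\cdot v=c_y,\ w\ne M(y)]\le\sqrt{\kappa(v)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from the definition of a code. For part 2, condition on $y$. Let
$a=\Pr[w\cdot v=c_y]$ and $b=\Pr[w=M(y)]$. Two copies both have inner product
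$c_y$ and differ with probability at least $a^2-ab\ge(a-b)^2$. Now average over
$y$ and apply Jensen's inequality.
\end{proof}

\subsection*{Claims and guards}

A \emph{row claim} is a pair $(u,a)\in\F^k\times\F^m$. It is true for
$X\in\F^{k\times m}$ if $a=u\tr X$. A \emph{column claim} is a pair
$(v,b)\in\F^m\times\F^k$. It is true for $X$ if $b=Xv$. The two claims
\emph{agree} if $a\cdot v=u\cdot b$, which holds whenever both are true for the
same matrix. A row claim $(e_y,w)$, where $e_y$ is a unit vector, is a
\emph{symbol claim}. It is true when $w$ equals the row $X_y$.

In both of our constructions a \emph{proper} vertex is a list of claims. Two
proper vertices, not necessarily distinct, are adjacent if every row claim of
each agrees with every column claim of the other.

Let $V$ be the set of proper vertices and let $\alpha_0>0$. To \emph{guard} a
set $T\subseteq V$, we add more than $|V|/\alpha_0$ new vertices, each with
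neighborhood exactly $T$.

\begin{lem}\label{lem:guard}
Let $\alpha\ge\alpha_0$ and $\alpha>\beta$. The $(\alpha,\beta)$-communities of
the guarded graph are exactly the $(\alpha,\beta)$-communities of the graph on
$V$ in which every guarded set has share at most $\beta$.
\end{lem}
\begin{proof}
The guards of one set have equal ties, so a community contains all or none of
them. If it contains all, their ties are less than
$|V|/(|V|/\alpha_0)\le\alpha$, which is impossible. So communities are subsets
of $V$. The ties of a guard to such a subset equal the share of its set.
\end{proof}

\section{Hardness of Counting Communities}\label{sec:count}

We first prove part 1 of Theorem \ref{thm:count}.

\subsubsection*{Construction}

Take a prime $p\ge1/\beta$. Identify each alphabet $\Sigma_j$ with a subset of
$\F^m$, where $m$ is logarithmic in the size of the instance. For each $j$, add
the box of points whose $j$-th coordinate is outside $\Sigma_j$. Safe points are
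now matrices $X\in\F^{k\times m}$, read as lists of rows.

Let $D=\lceil k/\beta\rceil$. A proper vertex is any choice of a row claim
$(u,a)$, a symbol claim $(e_y,w)$, a column claim $(v,b)$ and a coin $c\in[D]$.
With $\alpha_0=1/2$, guard the following sets:
\begin{itemize}
\item $\{u\cdot f=0\}$ for each nonzero $f\in\F^k$, and $\{v\cdot g=0\}$ for each
nonzero $g\in\F^m$;
\item $T_B=\{w\in B_y,\ c\le\lfloor\beta D\rfloor+1\}$ for each box $B$.
\end{itemize}
The graph has polynomial size. Let $S_X$ be the set of proper vertices whose
claims are all true for $X$. Different matrices give different sets.

\subsubsection*{Completeness}

The set $S_X$ is a clique, and $u,y,v,c$ are independent and uniform on it. A
false row claim $(u',a')$ agrees with $(v,Xv)$ only if
$(a'-u'{}\tr X)\cdot v=0$, which has probability $1/p$. False column claims
behave in the same way. So proper vertices outside $S_X$ have ties at most
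$1/p\le\beta$. Each guarded hyperplane has share $1/p$.

Let $q=(\lfloor\beta D\rfloor+1)/D$, so that $q\le1$ and
$\beta<q\le\beta(1+1/k)$. If $X$ is at distance $h$ from $B$, then $T_B$ has
share $(1-h/k)q$. This exceeds $\beta$ exactly when $h=0$. Hence $S_X$ is an
$(\alpha,\beta)$-community if and only if $X$ is safe.

\subsection{Soundness}

\begin{claim}
Every $(\alpha,\beta)$-community $S$ equals $S_X$ for some $X$.
\end{claim}
\begin{proof}
By Lemma \ref{lem:guard}, $S$ consists of proper vertices. Let $W$ be the set of
claims $(u,a)$ of its members, and $W'$ the set of their claims $(v,b)$.

Take $z,z_1\in S$. Form $z^+$ from $z$ by adding the pair $(u,a)$ of $z_1$ to the
pair $(u,a)$ of $z$. Agreement is linear, so every common neighbor of $z$ and
$z_1$ is adjacent to $z^+$. The ties of $z^+$ are therefore at least
$2\alpha-1>\beta$, and $z^+\in S$. It follows that $W$ is a subspace and that
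$(u,a)$ is uniform in $W$ for a uniform member. The same holds for $W'$.

A column claim that disagrees with some element of $W$ agrees with only a
$1/p$ fraction of $W$. Since $1/p<\alpha$, it cannot belong to a member. So
every element of $W'$ agrees with all of $W$. Likewise, the symbol claim of
every member agrees with all of $W'$.

The guarded hyperplanes have share less than $1$. Hence $u$ takes all values in
$\F^k$ on $W$, and $v$ takes all values in $\F^m$ on $W'$. If $(0,a)\in W$ then
$a\cdot v=0$ for all $v$, so $a=0$. Thus $W=\{(u,u\tr X):u\in\F^k\}$ for some
$X$. Agreement with $W$ forces $b=Xv$ on $W'$, and agreement with $W'$ forces
$w=X_y$. So $S\subseteq S_X$. Every vertex of $S_X$ then has ties $1$, and so
$S=S_X$.
\end{proof}

Communities therefore correspond one-to-one to safe points, which proves part 1.

\subsection{From counting to free games}\label{sec:free}

Assume that communities, and hence safe points, can be counted in polynomial
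time. Signed counting lets us also demand that a point lie \emph{inside} some
unions of boxes.

\begin{lem}\label{lem:ie}
Suppose we are given an instance of {\sc Log Cover} and sets $E_1,\dots,E_L$,
each listed as a union of boxes. Then the safe points in
$E_1\cap\dots\cap E_L$ can be counted in time polynomial in the input size and
in $2^{\sqrt L}$.
\end{lem}
\begin{proof}
By inclusion--exclusion, the count is $\sum_{T\subseteq[L]}(-1)^{|T|}n_T$, where
$n_T$ counts the safe points outside $\bigcup_{i\in T}E_i$. Store the indicator
vector of $T$ in $O(\sqrt L)$ new coordinates of $O(\sqrt L)$ bits each. For each
box of $E_i$, forbid the points of that box in which bit $i$ is set. This is
again a box. Restricting the new alphabets fixes the parity of each new
coordinate, and with it the sign. The sum is thus a signed total of
$2^{O(\sqrt L)}$ counts of safe points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}, part 2]
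Let $\omega$ be the value of the game, and assume that $N$ is large. It suffices
to distinguish $\omega\ge w$ from $\omega<w-10\eps$ with error at most $1/3$. We
can then repeat, try all $w$ on a grid, and rescale $\eps$.

\emph{Seeds.} Sample questions $x_1,\dots,x_k\in Q_1$ and
$y_1,\dots,y_k\in Q_2$, where $k=\lceil\ln(40N)/2\eps^2\rceil$. A \emph{seed}
is a list of answers $a_j,b_j$ to these questions. It gives scores
\[
\mathrm{sc}(y,b)=\sum_jV(x_j,y,a_j,b),\qquad
\mathrm{sc}(x,a)=\sum_jV(x,y_j,a,b_j).
\]
Under a seed, each player answers with a uniformly random answer of maximum
score. These strategies win with probability at most $\omega$.

With probability at least $9/10$, some seed wins with probability at least
$\omega-4\eps$. To see this, take the $a_j$ from an optimal strategy. By
Hoeffding's inequality and a union bound, every $\mathrm{sc}(y,b)/k$ is within
$\eps$ of the winning probability of $b$ on $y$ against that strategy. So the
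second player's induced strategy loses at most $2\eps$. Draw the $b_j$ from this
induced strategy and repeat the argument for the first player.

\emph{Trials.} A \emph{trial} consists of random questions $x,y$ and random
orderings of $A$ and $B$, which assign ranks $1,2,\dots$ to the answers. A seed
\emph{wins} the trial if $V$ accepts the two answers of maximum score, where
equal scores are resolved in favor of the smaller rank. The probability of this
is the winning probability of the seed.

A \emph{cutoff} is a pair $(\sigma,\lambda)$, where $\sigma\in\{0,\dots,k\}$ and
$\lambda\in[1,(1+\eps)N]$ is a power of $1+\eps$. It selects the answers with
score above $\sigma$, and those with score $\sigma$ and rank at most $\lambda$. A
cutoff has $O(\log\log N)$ bits. Two cutoffs, one for each player,
\emph{certify} a trial if both select some answer and $V$ accepts every selected
pair. A certified trial is won.

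Conversely, let $r_1<r_2$ be the two smallest ranks among one player's answers
of maximum score. Given $r_2$, the rank $r_1$ is uniform in $[r_2-1]$. So
$r_2<(1+\eps)r_1$ with probability at most $2\eps$. In all other cases,
including that of a unique maximum, some cutoff selects only the top answer.
Hence a trial is won but cannot be certified with probability at most $4\eps$.

\emph{The test.} Sample $M=\Theta(\log^2N)$ independent trials, with
$M\ge(k\ln N+3)/2\eps^2$, in blocks of $g=\lceil\log N/\sqrt{\log\log N}\rceil$.
Accept if some seed certifies at least a $w-9\eps$ fraction of the trials in
every block.

If $\omega\ge w$, the good seed can certify each trial with probability at least
$w-8\eps$. It then passes in all blocks with probability $1-o(1)$. If
$\omega<w-10\eps$, a fixed seed passes with probability at most
$e^{-2\eps^2M}$. There are at most $N^k$ seeds, so we accept with probability at
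most $e^{-3}$.

It remains to run the test. Use one coordinate for each answer in the seed and
one for each block. A block coordinate marks enough trials of its block and
lists two cutoffs for each marked trial. There are
$O(\log N\sqrt{\log\log N})$ coordinates, each with that many bits.

The score of an answer depends only on the $k$ values of $V$ in its sum, and
prescribing these values defines a box. So the event that a marked trial selects
a rejected pair is a union of $N^{O(\sqrt{\log\log N})}$ boxes. We forbid these
boxes. For each trial and player, the event that the trial is unmarked or the
player's selection is nonempty is also such a union. We require these $2M$
events, using Lemma \ref{lem:ie}, and accept if the count is positive. The time
is $N^{O(\sqrt{\log\log N})}$.
\end{proof}

\section{Hardness of Detecting Communities}\label{sec:detect}

This section proves Theorem \ref{thm:detect}.

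\subsubsection*{Construction}

Let $t$ be a constant multiple of $d$ such that $(4/5)^t\le\eta$ and
$\exp(-2(t/d)\eps^2/9)\le\eta/2$. Set
\[
\delta=1/\lceil4t/\eta\rceil,\qquad \tau=\eta\delta^3/10,
\]
and take a prime $p>1/\tau$. Let $k$ be the least integer allowed by Fact
\ref{fact:sample}. Fix a surjection $\phi\colon\F^m\to[n]$ with $m=O(\log n)$.
For a matrix $X$, let $x_X$ be the distribution of $\phi(X_y)$ for uniform
$y\in[k]$. Take $\tau$-codes $u_1,\dots,u_K\in\F^k$ and $v_1,\dots,v_K\in\F^m$
with $K=O(k+m)$.

A proper vertex is any choice, for each $l\in[t]$, of
\begin{itemize}
\item an index $j_l\in[K]$ and a \emph{coded} row claim $(u_{j_l},a_l)$;
\item an index $i_l\in[K]$ and a column claim $(v_{i_l},b_l)$;
\item a symbol claim $(e_{y_l},w_l)$.
\end{itemize}
With $\alpha_0=\eta$, guard the following sets.
\begin{description}
\item[(G1)] $\{j_1\in J\text{ or }i_1\in I\}$, for all $I,J\subseteq[K]$ of size
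at most $\eta K/2$.
\item[(G2)] $\{u\cdot b_l=\omega_{i_l}\text{ for all }l\}$, for each $u\in\F^k$
and each $\omega\in(\F\cup\{\bot\})^K$ such that no $a\in\F^m$ satisfies
$a\cdot v_i=\omega_i$ for at least $4K/5$ indices $i$.
\item[(G2$'$)] $\{a_l\cdot v=\omega_{j_l}\text{ for all }l\}$, for each
$v\in\F^m$ and each such word $\omega$, now with the condition that no
$b\in\F^k$ satisfies $u_j\cdot b=\omega_j$ for at least $4K/5$ indices $j$.
\item[(G3)] $T_r$, for each $r\in[R]$. A vertex is in $T_r$ if, when
$\phi(w_1),\dots,\phi(w_t)$ is cut into $t/d$ consecutive $d$-tuples, the mean of
$A_r$ on these tuples exceeds $\theta_r+2\eps/3$.
\end{description}
Since $k,m,K$ are logarithmic and $t,p$ are constants, the graph can be built in
polynomial time.

For matrices $X,Y$, let $C(X,Y)$ be the class of proper vertices whose row
claims, including symbol claims, are true for $X$ and whose column claims are
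true for $Y$. We use three properties of these classes.
\begin{enumerate}
\item Each class has exactly $K^{2t}k^t$ vertices. On it, the indices
$i_l,j_l,y_l$ are independent and uniform.
\item Every vertex of $C(X,Y)$ is adjacent to every vertex of $C(Y,X)$.
\item By Hoeffding's inequality, the share of $T_r$ in $C(X,Y)$ is at most
$\eta/2$ if $P_r(x_X)\le\theta_r+\eps/3$. It is at least $1-\eta/2$ if
$P_r(x_X)>\theta_r+\eps$.
\end{enumerate}

\subsubsection*{Completeness}

Suppose there is a $0$-solution. By Fact \ref{fact:sample}, $x_X$ is an
$(\eps/3)$-solution for some $X$. The class $C(X,X)$ is a clique. Any other
proper vertex has a false claim, and by the code property its ties are at most
$\tau\le\eta$. The sets in (G1) have share at most $\eta$. Those in (G2) and
(G2$'$) have share at most $(4/5)^t\le\eta$, and those in (G3) have share at most
$\eta/2$. So $C(X,X)$ is a $(1,\eta)$-community.

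\subsection{Soundness}

Let $S$ be a $(\beta+\eta,\beta)$-community, and write $\mu(T)$ for the share of
$T$ in $S$. Since $S$ is nonempty, $\beta<1$. By Lemma \ref{lem:guard}, all
members are proper and every guarded set has $\mu\le\beta$.

\begin{lem}\label{lem:class}
There are matrices $X,Y$ with $\mu(C(X,Y))>\beta+\eta/2$.
\end{lem}

\paragraph{Popular matrices}

A \emph{random column claim} is obtained by choosing a uniform member and a
uniform $l\in[t]$. Denote its index and value by $(i,b)$. Call a value
\emph{heavy at $i$} if its probability given $i$ is at least $\delta$. An index
of probability zero has no heavy values. Call $Y$ \emph{column-popular} if $Yv_i$
is heavy at $i$ for at least $K/2$ indices $i$. Define \emph{row-popular}
matrices in the same way from the coded row claims.

\begin{claim}\label{claim:few}
There are fewer than $4/\delta$ popular matrices of each kind.
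\end{claim}
\begin{proof}
There are at most $K/\delta$ pairs of an index and a value heavy at it. A popular
matrix accounts for at least $K/2$ pairs, and two distinct matrices share at
most $\tau K$. So $4/\delta$ popular matrices would account for at least
$2K/\delta-8\tau K/\delta^2>K/\delta$ pairs.
\end{proof}

\paragraph{Choosing an anchor}

Let $\kappa$ be the function of Lemma \ref{lem:collision} for the random column
claim $(i,b)$, and define
\[
\lambda(u)=\sum_{Y\text{ column-popular}}
\Pr\big[\,b\ne Yv_i,\ \ u\cdot b=u\cdot Yv_i\,\big].
\]
The average of $\kappa(u_j)+\lambda(u_j)$ over $j$ is at most
$\tau+4\tau/\delta\le\eta\delta^2/2$. So the set $J$ of indices where this sum
exceeds $\delta^2$ has size at most $\eta K/2$.

Define $I$ symmetrically, with one change. The collision term uses a random
coded row claim. The analogue of $\lambda$ uses a claim chosen among all $2t$
row claims of a uniform member: it sums, over row-popular $X$, the probability
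that this claim is false for $X$ but agrees with $(v_i,Xv_i)$. The same
calculation gives $|I|\le\eta K/2$.

The set in (G1) for these $I,J$ has share at most $\beta<1$. So some member $z$
has $j_1\notin J$ and $i_1\notin I$. We call it the \emph{anchor}. Let $(u,a)$ be
its first coded row claim.

\paragraph{Decoding from the anchor}

\begin{claim}\label{claim:decode}
The claim $(u,a)$ is true for some column-popular matrix $Y$.
\end{claim}
\begin{proof}
For each $i$, take a likeliest value $b$ given $i$ among those with
$u\cdot b=a\cdot v_i$. Let $M(i)$ be this value if it exists and is heavy, and
let $M(i)=\bot$ otherwise. By Lemma \ref{lem:collision}, a random column claim
agrees with $(u,a)$ but differs from $M(i)$ with probability at most
$\sqrt{\kappa(u)}+\delta\le2\delta$. All column claims of a neighbor of $z$ agree
with $(u,a)$. Hence the set $Z$ of members with $b_l=M(i_l)$ for all $l$
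satisfies
\[
\mu(Z)\ge\beta+\eta-2t\delta>\beta.
\]

For $f\in\F^k$, put $\omega^f_i=f\cdot M(i)$, where $f\cdot\bot=\bot$. The set
described in (G2) for $(f,\omega^f)$ contains $Z$, so it cannot have been
guarded. Therefore some $a_f\in\F^m$ satisfies $a_f\cdot v_i=\omega^f_i$ for at
least $4K/5$ indices. The vector $a_{f+f'}-a_f-a_{f'}$ is then orthogonal to at
least $2K/5>\tau K$ of the $v_i$, so it is zero. An additive map over a prime
field is linear. Thus $a_f=f\tr Y$ for some matrix $Y$.

If $M(i)\ne Yv_i$, then $\omega^f_i\ne a_f\cdot v_i$ for at least half of all
$f$. Each $f$ has at most $K/5$ such indices. So $M(i)=Yv_i$ for at least $3K/5$
indices, and $Y$ is column-popular. At these indices
$a\cdot v_i=u\cdot M(i)=u\tr Yv_i$. The code property gives $a=u\tr Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:class}]
Take $Y$ from Claim \ref{claim:decode}. A random column claim is false for $Y$
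and yet agrees with $(u,a)$ with probability at most $\lambda(u)\le\delta^2$. So
the neighbors of $z$ that have a column claim false for $Y$ have share at most
$t\delta^2$.

Now exchange rows and columns in Claim \ref{claim:decode}, using coded row claims
and (G2$'$). The first column claim of $z$ is true for some row-popular $X$.
Since $i_1\notin I$, the neighbors of $z$ that have a row claim false for $X$,
coded or symbol, have share at most $2t\delta^2$.

All other neighbors of $z$ in $S$ lie in $C(X,Y)$. As $t\delta\le\eta/4$ and
$\delta\le1/4$, their share is at least $\beta+\eta-3t\delta^2>\beta+\eta/2$.
\end{proof}

\paragraph{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Let $X,Y$ be as in Lemma \ref{lem:class}. Every vertex of $C(Y,X)$ is adjacent to
all of $C(X,Y)$, so its ties exceed $\beta$. Hence $C(Y,X)\subseteq S$. The two
classes have the same cardinality, and therefore
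\[
\mu(C(Y,X))=\frac{|C(X,Y)|}{|S|}\ge\mu(C(X,Y))>\beta+\eta/2.
\]
If $P_r(x_Y)>\theta_r+\eps$ for some $r$, then
$\mu(T_r)\ge(1-\eta/2)\,\mu(C(Y,X))>\beta$, although $T_r$ is guarded. So $x_Y$
is an $\eps$-solution.

To find it, try every member as the anchor. Compute $M$, find the rows
$a_{e_1},\dots,a_{e_k}$ of $Y$ by exhaustive search over $\F^m$, and test $x_Y$.
This takes polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nash}]
Let $x$ be a distribution on pure profiles, and let each player use his marginal
of $x$. To sample from the product of the marginals, draw $\ell$ profiles and
take coordinate $j$ from the $j$-th. So each gain $g$ from a pure deviation, and
the welfare $W$, are expectations of tables of degree $\ell$. Impose
$(1+g)/2\le1/2$ for every deviation. For {\sc Best Nash}, also impose
$1-W\le1-w$. An exact equilibrium (of welfare at least $w$) gives a
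$0$-solution. An $(\eps/2)$-solution gives an $\eps$-equilibrium (of welfare at
least $w-\eps$). Apply Theorem \ref{thm:detect}, recalling that an exact
equilibrium always exists.
\end{proof}

\section{Completeness of Best Nash}\label{sec:nash}

We prove Theorem \ref{thm:complete} in the order
(a)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b). The implication
(b)$\Rightarrow$(a) is immediate.

\subsection{From robust covers to games}

\subsubsection*{Construction}

Start with an instance of $\gamma$-{\sc Robust Log Cover} with $k$ coordinates.
Pulling the boxes back along surjections, we may assume that every alphabet is
$\F^m$. Let $\eta=1/20$ and choose $t$ with $(1-\gamma)^t\le\eta$. Take $\delta$,
$\tau$, $p$ and the graph on proper vertices as in Section \ref{sec:detect}. A
\emph{test} is one of the sets
\[
T_I=\{i_1\in I\}\quad(|I|\le\eta K/2),\qquad
T_B=\{w_l\in B_{y_l}\text{ for all }l\}\quad(B\text{ a box}).
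\]
The game is symmetric, and an action is a proper vertex or a test. Two adjacent
vertices earn $1/4$ each. A test $T$ played against a vertex $z\in T$ earns $1$,
and $z$ earns $-1$. All other payoffs are $0$. Finally, rescale each payoff $q$
to $(1+q)/2$.

\subsubsection*{Completeness}

Let $X$ be at distance at least $\gamma k$ from every box. Each test has share at
most $\eta$ in the clique $C(X,X)$. So uniform play on this clique is an exact
equilibrium. Its welfare after rescaling is $5/8$.

\subsubsection*{Soundness}

Suppose that no point is safe.

\begin{claim}\label{claim:anchor}
For every distribution $\mu$ on proper vertices there is a test $T_I$ such that
$\mu(N(z))\le\max_B\mu(T_B)+\eta$ for all proper $z\notin T_I$.
\end{claim}
\begin{proof}
Apply Lemma \ref{lem:collision} to a random symbol claim $(y,w)$ of a vertex
drawn from $\mu$. The set $I=\{i:\kappa(v_i)>\delta^2\}$ has size at most
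$\tau K/\delta^2\le\eta K/2$. Let $z\notin T_I$ have first column claim $(v,b)$.
Part 2 of the lemma, with $c_y=e_y\cdot b$, gives a point $s$, where $s_y=M(y)$
or is arbitrary if $M(y)$ is undefined. A random symbol claim agrees with $(v,b)$
but has $w\ne s_y$ with probability at most $\delta$. So, apart from mass
$t\delta\le\eta$, the neighbors of $z$ have $w_l=s_{y_l}$ for all $l$. These
neighbors lie in $T_B$ for any box $B$ that contains $s$.
\end{proof}

Let $(x,y)$ be a $\frac1{20}$-equilibrium of the rescaled game. Let $q_1,q_2$ be
its expected payoffs before rescaling, and let $e$ be the probability that two
adjacent vertices are played. Then $q_1+q_2=e/2$.

Deviating to a test $T$ shows that $y(T)\le q_1+1/10$ and $x(T)\le q_2+1/10$. If
$e>0$, apply Claim \ref{claim:anchor} to $y$ conditioned on playing a vertex. It
gives
\[
e\le x(T_I)+\max_By(T_B)+\eta\le e/2+1/5+1/20.
\]
So $e\le1/2$ in all cases. The rescaled welfare is $1/2+e/8\le9/16$, which is
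less than $5/8-1/20$. This proves (a)$\Rightarrow$(d).

\subsection{From quadratic programs to robust covers}

Let the quadratic inequality have table $A$ and threshold $\theta$. Let the
linear ones have tables $A_r\colon[n]\to[0,1]$ and thresholds $\theta_r$. Take
$k$ logarithmic in the input size, with $k\ge\log n$ and large enough for Fact
\ref{fact:sample}. Put $D=\lceil6/\eps\rceil$, $\hat A=\lfloor DA\rfloor$ and
$\hat A_r=\lfloor DA_r\rfloor$.

\paragraph{Rules and boxes}

We extend each sample to a string $\sigma_j=(s_j,h_j,c_j)$ of $O(k)$ bits, where
$s_j\in[n]$, $h_j\in\{0,\dots,D\}^k$ and $c_j$ is an integer. The \emph{rules} say
that each string has this format, that
\[
h_j(i)=\hat A(s_j,s_i),\qquad c_j=c_{j-1}+\sum_ih_j(i)\quad(c_0=0),
\]
and that $c_k\le Dk^2(\theta+\eps/3)$. Each rule involves at most two strings.
For each $r$ and each $g\in\{0,\dots,D\}^k$ with
$\sum_jg_j>Dk(\theta_r+5\eps/6)$, call
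$\{\hat A_r(s_j)=g_j\text{ for all }j\}$ a \emph{basic box}.

If there is a $0$-solution, Fact \ref{fact:sample} gives a tuple $\sigma^*$ that
obeys the rules and has $\sum_j\hat A_r(s_j)\le Dk(\theta_r+\eps/3)$ for all $r$.
It is at distance at least $\eps k/2$ from every basic box. If there is no
$\eps$-solution, then a tuple that obeys the rules satisfies the quadratic
inequality within $\eps/2$. It must violate a linear inequality by more than
$\eps$, so it lies in a basic box.

\paragraph{Making the rules robust}

Encode the strings by a binary code $\mathrm{Enc}$ of length $K=\rho k$ and
distance at least $K/4$, where $\rho\ge1$ is an integer constant. A word
\emph{decodes} to $\sigma$ if it is at distance less than $K/16$ from
$\mathrm{Enc}(\sigma)$.

The new instance has $k+K$ coordinates. They hold the strings
$\sigma_1,\dots,\sigma_k$ and the $K$ columns of a binary $k\times K$ matrix
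$\Omega$. The honest point holds $\sigma^*$ and has rows
$\Omega_j=\mathrm{Enc}(\sigma_j^*)$. Note that prescribing one or two rows of
$\Omega$ defines a box. We list $2^{O(k)}$ boxes, of four types.
\begin{enumerate}
\item One row of $\Omega$ equals a given word that does not decode.
\item One or two rows of $\Omega$ equal given words whose decodings break a rule.
\item Given a shift $h$, a set $J\subseteq[k]$ with $|J|\ge\eps k/32$, and bits
$g_j$: for all $j\in J$ we have $\mathrm{Enc}(\sigma_j)_{j+h}=g_j$ and
$\Omega_{j,j+h}=1-g_j$. Indices are taken modulo $K$.
\item The strings lie in a given basic box after at most $\eps k/4$ given sides
are replaced by the full alphabet.
\end{enumerate}
The honest point has distance at least $K/16$, $K/8$, $\eps k/32$ and $\eps k/4$
from boxes of these types, respectively. For type 3, it misses one of the two
conditions for each $j\in J$, and these conditions concern distinct coordinates.
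So we may take $\gamma=\eps/(32(\rho+1))$.

Now suppose there is no $\eps$-solution, and consider a point outside the boxes
of types 1 and 2. The rows of $\Omega$ decode to a tuple $\sigma'$ that obeys the
rules, so $\sigma'$ lies in a basic box. If $\sigma_j\ne\sigma_j'$ for at most
$\eps k/4$ indices, the point lies in a box of type 4. Otherwise each of these
indices gives at least $K/8$ positions where $\mathrm{Enc}(\sigma_j)$ and
$\Omega_j$ differ. One of the $K$ shifts meets at least $\eps k/32$ of these
positions, so the point lies in a box of type 3. No point is safe, and this
proves (d)$\Rightarrow$(c).

\subsection{From games to quadratic programs}

Let $\xi=\eps/6$. Represent the two mixed strategies as the marginals of one
distribution. For each pair $q_1,q_2\in[0,1+\xi]$ of multiples of $\xi$ with
$(q_1+q_2)/2\ge w$, write the following system. Every pure strategy of player $j$
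earns at most $q_j$, and the welfare is at least $(q_1+q_2)/2-\xi$. Only the last
inequality is quadratic. We accept if the algorithm for $\xi$-{\sc QP} accepts
one of these systems.

An exact equilibrium of welfare at least $w$ satisfies the system obtained by
rounding its payoffs up. Conversely, take a $\xi$-solution of any system. The two
best responses earn at most $q_1+q_2+2\xi$ in total, while the players earn at
least $q_1+q_2-4\xi$. Each player's gain from a best response is nonnegative, so
each is at most $6\xi=\eps$. The welfare is at least $w-2\xi$. This proves
(c)$\Rightarrow$(b), and with it Theorem \ref{thm:complete}.\qed

\end{document}
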